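\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\de}{\mathsf{d}}
\newcommand{\si}{\mathsf{si}}
\newcommand{\asi}{\mathsf{asi}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\0}{\varnothing}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textsf{\textbf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

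\title[A short proof of the Borel Local Lemma]{A short proof of the Borel Local Lemma for graphs of finite asymptotic separation index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Weilacher proved a Borel version of the Lov\'asz Local Lemma for bounded constraint satisfaction problems of finite asymptotic separation index, under the condition $\pr(\de+1)^8 \leq 2^{-15}$. Their argument relies on a sublogarithmic randomized distributed algorithm. We give a short elementary proof that uses no such algorithm, needs no boundedness assumption, and works under the classical condition $\pr(\de+1) \leq 1/e$. The main step shows that Shearer's condition can be checked on balls of radius $r$ at an additive cost of $1/r$. As a consequence, the classical condition always yields Baire-measurable solutions, as Bernshteyn and Weilacher conjectured.
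\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Borel graphs and their separation indices}

Many existence theorems for finite graphs pass to infinite graphs by compactness. Descriptive combinatorics asks when the resulting objects can also be taken to be Borel. We study this question for the Lov\'asz Local Lemma.

We identify $q \in \N$ with $\{0,\ldots,q-1\}$. The \emphd{$r$-ball} around a vertex of a graph $G$ consists of the vertices at distance at most $r$ from it. The graph $G^r$ joins two distinct vertices when their distance in $G$ is at most $r$, and $G[U]$ is the subgraph induced on $U$. A graph is \emphd{Borel} if its vertices form a standard Borel space and its adjacency relation is Borel. It is \emphd{component-finite} if it has no infinite component.

On a component-finite Borel graph, one can solve a combinatorial problem by choosing one of finitely many solutions on each component. The following parameters, due to Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}, count how many such graphs are needed to cover a given one.

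\begin{defn}[Separation indices]
Let $G$ be a Borel graph. Its \emphd{separation index} $\si(G) \in \N \cup \{\infty\}$ is the infimum of all $s$ such that the vertex set can be partitioned into Borel sets $U_0, \ldots, U_s$ with every $G[U_i]$ component-finite. Its \emphd{asymptotic separation index} is $\asi(G) \defeq \sup_r \si(G^r)$.
\end{defn}

For instance, $\asi(G) \leq 1$ for Schreier graphs of free Borel actions of polycyclic groups, and every locally finite Borel graph satisfies this bound once a meager set is removed \cite{CJMST}.

\subsection{The Local Lemma in the Borel setting}

We use the framework of \cite{BW}.

\begin{defn}[Constraint satisfaction problems]
Fix a set $X$ and an integer $q \geq 1$. A \emphd{constraint} is a nonempty set $B$ of functions $\dom(B) \to q$, where $\dom(B)$ is a finite subset of $X$. (Empty constraints would forbid nothing, so we omit them.) A coloring $f \colon X \to q$ \emphd{violates} $B$ if $f|_{\dom(B)} \in B$. A \emphd{constraint satisfaction problem}, or \emphd{CSP}, on $X$ is a set $\B$ of constraints, and a \emphd{solution} is a coloring that violates none of them. We call $\B$ \emphd{bounded} if $\sup_{B \in \B}|\dom(B)| < \infty$. When $X$ is standard Borel, we call $\B$ \emphd{Borel} if it is a Borel subset of the space of constraints (see \S\ref{subsec:choice}).
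\end{defn}

Two graphs are attached to $\B$. The graph $G_\B$ on $X$ joins distinct points that lie in the domain of a common constraint. The \emphd{dependency graph} $D_\B$ on $\B$ joins distinct constraints whose domains intersect. We put
\[
    \P[B] \defeq \frac{|B|}{q^{|\dom(B)|}}, \qquad \pr(\B) \defeq \sup_{B \in \B} \P[B], \qquad \de(\B) \defeq \text{the maximum degree of } D_\B .
\]
The Lov\'asz Local Lemma, or \emphd{LLL} \cite{EL,Spencer}, says that $\B$ has a solution whenever
\begin{equation}\label{eq:LLL}
    \pr(\B)\,(\de(\B)+1) \,\leq\, 1/e.
\end{equation}

A Borel CSP satisfying \eqref{eq:LLL} need not have a Borel solution. Indeed, Thornton's work on sinkless orientations \cite{Thornton} shows that even $\pr(\B) \leq 2^{-\de(\B)}$ is not enough. Positive results therefore make assumptions about $G_\B$. Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros \cite{CGMPT} handled graphs of subexponential growth, and Bernshteyn and Yu \cite{BY} extended this to limited exponential growth. With no restriction on growth, Bernshteyn and Weilacher \cite[Theorem 1.31]{BW} proved that a bounded Borel CSP has a Borel solution provided that
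\begin{equation}\label{eq:BW}
    \asi(G_\B) < \infty \qquad \text{and} \qquad \pr(\B)\,(\de(\B)+1)^8 \,\leq\, 2^{-15}.
\end{equation}
Our purpose is to give a short proof of their theorem. The proof yields the following stronger form.

\begin{tcolorbox}
\begin{theo}[Borel LLL for finite $\asi$, classical condition]\label{theo:main}
Every Borel CSP $\B$ with $\asi(G_\B) < \infty$ and $\pr(\B)\,(\de(\B)+1) \leq 1/e$ has a Borel solution.
\end{theo}
\end{tcolorbox}

The other version of the LLL in \cite{BW} assumes only a bound on $\si(G_\B)$, at the price of an exponent that depends on this bound. Our lemmas give it in a few more lines.

\begin{theo}[{Bernshteyn--Weilacher \cite[Theorem 1.29]{BW}}]\label{theo:si}
Let $s \in \N$. Every Borel CSP $\B$ with $\si(G_\B) \leq s$ and $\pr(\B)\,(\de(\B)+1)^{s+1} \leq e^{-s-1}$ has a Borel solution.
\end{theo}

Theorem~\ref{theo:main} also has consequences for Baire-measurable and measurable solutions, which we record in \S\ref{sec:appl}.

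\subsection{The method and its sources}

In \cite{BW}, Theorem~\ref{theo:si} is proved by coloring $X$ in stages. Each stage that touches a constraint may raise its conditional probability by a factor of $e(\de(\B)+1)$. The dependence on $s$ is then removed indirectly. Theorem~\ref{theo:si} and a reduction from \cite{Ber} turn fast randomized distributed algorithms into Borel constructions, and this is applied to the LLL algorithm of Ghaffari, Harris, and Kuhn \cite{GHK}, which builds on that of Fischer and Ghaffari \cite{FG}. Much of the difficulty thus lies in the algorithm. Its analysis is delicate: see \cite{GHMN} for gaps in the shattering arguments of \cite{FG,GHK} and their repair. A recent algorithm based on exponent amplification \cite{FGHMN} assumes $\pr\,\de^{1000}<1$, so it does not reach \eqref{eq:BW}.

We keep the coloring in stages from \cite{BW} but change the invariant. We require the conditional probabilities to satisfy Shearer's condition \cite{Shearer} with some additive slack. Two facts then suffice.
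\begin{itemize}
    \item Finitely many points can be colored with no loss of slack (Lemma~\ref{lemma:round}). Consequently, coloring many finite sets that are far apart preserves the condition on all $r$-balls.
    \item Passing from $r$-balls to the whole graph costs only $1/r$ of slack (Lemma~\ref{lemma:local}).
\end{itemize}
There are $\asi(G_\B)+1$ stages no matter how large $r$ is, so the total loss can be made as small as we like. The only outside result used to prove Theorems~\ref{theo:main} and \ref{theo:si} is the Luzin--Novikov theorem.

The first fact is, in essence, the rounding method of Harvey, Srivastava, and Vondr\'ak \cite{HSV}, who used the independence polynomial as a pessimistic estimator for finite instances of the LLL. The material in \S\ref{subsec:poly} and the continuity argument in Lemma~\ref{lemma:round} go back to Shearer \cite{Shearer} and Scott and Sokal \cite{SS}. Truncating the recursion \eqref{eq:ratio} at a finite depth is an idea of Weitz \cite{Weitz}, and \cite{HSV} bounds the resulting error when Shearer's condition is already known to hold globally. To our knowledge, the new points are Lemma~\ref{lemma:local}, which derives the global condition by averaging these truncations, and its use to combine independent local choices.

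\section{Preliminaries}

\subsection{Finite sets and Borel choices}\label{subsec:choice}

The finite subsets of a standard Borel space form a standard Borel space. A constraint is a finite set of finite subsets of $X \times q$, so the constraints form a standard Borel space as well. A partial coloring is called Borel if its color classes are Borel sets.

The \emphd{Luzin--Novikov theorem} \cite[Theorem 18.10]{Kechris} states that a Borel relation $R$ between standard Borel spaces whose sections $R_y$ are countable is a countable union of graphs of Borel partial functions with Borel domains. Hence quantification over $R_y$ preserves Borelness, and if every $R_y$ is nonempty, then one element of each can be selected by a Borel function of $y$.

\subsection{The independence polynomial}\label{subsec:poly}

Let $D$ be a locally finite graph with vertex set $V$, and write $N(v)$ for the set of neighbors of $v$. A \emphd{weight} is a function $w \colon V \to [0,\infty)$. For finite $S \subseteq V$, let
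\[
    Z_w(S) \,\defeq\, \sum_{\substack{I \subseteq S \\ I \text{ independent}}} \ \prod_{v \in I} (-w(v)).
\]
Thus $Z_w(\0)=1$. Splitting the sum according to whether $I$ contains a given vertex, we get
\begin{equation}\label{eq:rec}
    Z_w(S \cup \{v\}) \,=\, Z_w(S) - w(v)\, Z_w(S \setminus N(v)) \qquad \text{for } v \notin S.
\end{equation}

\begin{defn}[Shearer's condition]
A weight $w$ is \emphd{admissible on} $A \subseteq V$ if $Z_w(S)>0$ for every finite $S \subseteq A$. It is \emphd{admissible} if it is admissible on $V$.
\end{defn}

Note that $w$ is admissible on $\{v\}$ exactly when $w(v)<1$.

It is convenient to rewrite \eqref{eq:rec} in terms of ratios. By a \emphd{pair} we mean $(v,S)$ with $S \subseteq V$ finite and $v \in V \setminus S$. Fix a linear order on $V$. Given a pair $(v,S)$ and $u \in S \cap N(v)$, let $S_u \defeq S \setminus \{u' \in N(v) : u' \geq u\}$. Then $(u,S_u)$ is a pair and $|S_u|<|S|$. For a positive function $a$ on pairs, define
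\[
    (\Phi_w a)(v,S) \,\defeq\, 1 - \frac{w(v)}{\prod_{u \in S \cap N(v)} a(u,S_u)}.
\]
Clearly $\Phi_w a \leq 1$, and $\Phi_w a$ is nondecreasing in $a$. It is also concave in $a$, because the function $1/(t_1 \cdots t_k) = \exp(-\sum_i \log t_i)$ is convex on $(0,\infty)^k$.

Suppose that $Z_w$ is positive on all subsets of $S$, and write $\rho(u,T) \defeq Z_w(T \cup \{u\})/Z_w(T)$ for pairs $(u,T)$ with $T \subseteq S$. The product of $\rho(u,S_u)$ over $u \in S \cap N(v)$ telescopes to $Z_w(S)/Z_w(S \setminus N(v))$, so \eqref{eq:rec} becomes
\begin{equation}\label{eq:ratio}
    \rho(v,S) \,=\, (\Phi_w \rho)(v,S).
\end{equation}
A \emphd{certificate} for $w$ is a function $a$ from pairs to $(0,1]$ such that $a \leq \Phi_w a$.

\begin{lemma}\label{lemma:cert}
A weight is admissible if and only if it has a certificate.
\end{lemma}
\begin{proof}
If $w$ is admissible, then $\rho$ is a certificate by \eqref{eq:ratio}. Conversely, let $a$ be a certificate. We show by induction on $|S|$ that $Z_w(S\cup\{v\})>0$ and $\rho(v,S) \geq a(v,S)$ for every pair $(v,S)$. By the inductive hypothesis, $Z_w$ is positive on all subsets of $S$, and $\rho(u,S_u) \geq a(u,S_u)$ for $u \in S \cap N(v)$. Therefore
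\[
    \rho(v,S) \,=\, (\Phi_w\rho)(v,S) \,\geq\, (\Phi_w a)(v,S) \,\geq\, a(v,S) \,>\, 0,
\]
which gives both claims.
\end{proof}

\begin{corl}\label{corl:slack}
For each $d \in \N$ there is $\epsilon>0$ such that, on any graph of maximum degree at most $d$, every weight $w \leq \frac{1}{e(d+1)} + \epsilon$ is admissible.
\end{corl}
\begin{proof}
The constant $a = (d+1)/(d+2)$ is a certificate whenever $w \leq (1-a)a^d$, and
\[
    (1-a)a^d \,=\, \frac{1}{d+1}\Big(1+\frac{1}{d+1}\Big)^{-(d+1)} \,>\, \frac{1}{e(d+1)}. \qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{From balls to the whole graph}

We keep the notation of \S\ref{subsec:poly}.

\begin{lemma}[Shearer's condition is almost local]\label{lemma:local}
Let $w$ be a weight and let $r \geq 1$ be an integer. If $w + 1/r$ is admissible on every $r$-ball of $D$, then $w$ is admissible.
\end{lemma}
\begin{proof}
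Put $w' \defeq w+1/r$. We claim that the recursion
\[
    a_0 \defeq 1, \qquad a_{j+1} \defeq \Phi_{w'} a_j
\]
produces positive functions $a_0, \ldots, a_r$. Suppose that $1 \leq j \leq r$ and that $a_0, \ldots, a_{j-1}$ are positive, so that $a_j$ is defined. Take a pair $(v,S)$. Let $A$ be the $r$-ball around $v$, and let $w''$ equal $w'$ on $A$ and $0$ elsewhere. Since $Z_{w''}(T) = Z_{w'}(T \cap A)$ for all finite $T$, the weight $w''$ is admissible, so it has a certificate $b$. From $1 \geq b$, $\Phi_{w''}b \geq b$, and monotonicity, all the iterates $\Phi_{w''}^k 1$ are defined and are at least $b$. The value of the $j$-th iterate at $(v,S)$ involves only the weights of vertices within distance $j$ of $v$, and $w'$ agrees with $w''$ on these. Hence
\[
    a_j(v,S) \,=\, (\Phi_{w''}^j 1)(v,S) \,\geq\, b(v,S) \,>\, 0,
\]
as claimed.

Now let $a \defeq (a_0 + \cdots + a_{r-1})/r$, a function with values in $(0,1]$. Using first that $a \leq 1$ and then that $\Phi_{w'}$ is concave, we obtain
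\[
    \Phi_w a \,\geq\, \frac1r + \Phi_{w'} a \,\geq\, \frac{1 + a_1 + \cdots + a_r}{r} \,=\, a + \frac{a_r}{r} \,\geq\, a.
\]
So $a$ is a certificate for $w$, and Lemma~\ref{lemma:cert} applies.
\end{proof}

\subsection{Extending partial colorings}

For the rest of this section, $\B$ is a Borel CSP on a standard Borel space $X$ whose dependency graph $D \defeq D_\B$ is locally finite, and $G \defeq G_\B$. Admissibility always refers to $D$. The constraints whose domains contain a given point form a clique in $D$. In particular, there are finitely many of them, and $G$ is locally finite.

For a partial coloring $f$ of $X$, let $\P[B \mid f]$ be the probability that $B$ is violated when the points of $\dom(B) \setminus \dom(f)$ receive independent uniformly random colors. If $f$ is defined on all of $X$, this probability is $0$ or $1$, so $f$ is a solution as soon as $\P[B \mid f]<1$ for all $B \in \B$. In the next two lemmas, we fix constants $\alpha, c \geq 0$ and write
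\[
    w_f(B) \,\defeq\, \alpha\, \P[B \mid f] + c.
\]

\begin{lemma}[{Rounding; cf.\ \cite{HSV}}]\label{lemma:round}
Let $f$ be a partial coloring, and let $A \subseteq \B$ and $K \subseteq X \setminus \dom(f)$ be finite. If $w_f$ is admissible on $A$, then so is $w_{f \cup g}$ for some $g \colon K \to q$.
\end{lemma}
\begin{proof}
By induction on $|K|$, we may assume that $K=\{x\}$. Let $C$ be the clique of constraints whose domains contain $x$. An independent set has at most one element in $C$. Thus, among weights $w$ that agree with $w_f$ outside $C$, the quantity $Z_w(A)$ is an affine function of $w$. The $q$ weights $w_{f \cup g}$ with $g \colon \{x\} \to q$ are of this kind, and their average is $w_f$. So we can choose $g$ with $Z_{w_{f \cup g}}(A) \geq Z_{w_f}(A) > 0$. It follows that
\[
    Z_{w_t}(A) > 0 \text{ for all } t \in [0,1], \qquad \text{where } w_t \defeq (1-t)\,w_f + t\,w_{f \cup g}.
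\]
The function $m(t) \defeq \min_{S \subseteq A} Z_{w_t}(S)$ is continuous, and $m(0)>0$. Suppose that $m(t)=0$ for some $t \in [0,1]$. Then $Z_{w_t}$ is nonnegative on the subsets of $A$, so by \eqref{eq:rec} it is nonincreasing under inclusion there. This gives $Z_{w_t}(A)=m(t)=0$, a contradiction. Hence $m(1)>0$, as required.
\end{proof}

\begin{lemma}[One stage]\label{lemma:stage}
Let $r \in \N$, let $f$ be a Borel partial coloring, and let $U \subseteq X \setminus \dom(f)$ be a Borel set such that $G^{2r+1}[U]$ is component-finite. If $w_f$ is admissible, then $f$ has a Borel extension $f'$ to $\dom(f) \cup U$ such that $w_{f'}$ is admissible on every $r$-ball of $D$.
\end{lemma}
\begin{proof}
For a component $K$ of $G^{2r+1}[U]$, let $A_K$ be the union of those $r$-balls of $D$ that contain a constraint whose domain meets $K$. This set is finite, so by Lemma~\ref{lemma:round} there is $g_K \colon K \to q$ such that $w_{f \cup g_K}$ is admissible on $A_K$. This is a Borel condition on $(K,g_K)$, since it is expressed using $f$ and quantifiers over finite sections of Borel relations. By the Luzin--Novikov theorem, we may take $K \mapsto g_K$ to be Borel. Then $f' \defeq f \cup \bigcup_K g_K$ is Borel.

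Let $A$ be an $r$-ball of $D$. Any two constraints in $A$ are at distance at most $2r$ in $D$, so any two points of $\bigcup_{B \in A}\dom(B)$ are at distance at most $2r+1$ in $G$. Thus, this union meets at most one component $K$. If it meets none, then $w_{f'}=w_f$ on $A$. If it meets $K$, then $A \subseteq A_K$ and $w_{f'} = w_{f \cup g_K}$ on $A$. In both cases, $w_{f'}$ is admissible on $A$.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:main} and \ref{theo:si}}

The hypotheses of either theorem force $d \defeq \de(\B)$ to be finite, so the preceding lemmas apply.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $s \defeq \asi(G)$. By Corollary~\ref{corl:slack}, there is an integer $r \geq 1$ such that the weight $B \mapsto \P[B] + (s+1)/r$ is admissible. Partition $X$ into Borel sets $U_0, \ldots, U_s$ so that each $G^{2r+1}[U_i]$ is component-finite. For $0 \leq i \leq s+1$, we construct a Borel coloring $f_i$ of $\bigcup_{j<i} U_j$ such that
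\begin{equation}\label{eq:inv}
    B \,\mapsto\, \P[B \mid f_i] + \frac{s+1-i}{r} \quad \text{is admissible}.
\end{equation}
Start with $f_0 \defeq \0$. Given $f_i$ with $i \leq s$, apply Lemma~\ref{lemma:stage} with $U=U_i$, $\alpha=1$, and $c=(s+1-i)/r$. It gives $f_{i+1}$ such that $B \mapsto \P[B \mid f_{i+1}] + (s+1-i)/r$ is admissible on every $r$-ball. Lemma~\ref{lemma:local} then yields \eqref{eq:inv} for $i+1$.

The last coloring $f_{s+1}$ is defined on all of $X$, and \eqref{eq:inv} implies that $\P[B \mid f_{s+1}]<1$ for every $B \in \B$. So it is a Borel solution.
\end{proof}

Taking $r=0$ in Lemma~\ref{lemma:stage} recovers, in our language, the argument of \cite{BW} for Theorem~\ref{theo:si}.

\begin{proof}[Proof of Theorem~\ref{theo:si}]
Let $\lambda \defeq e(d+1)$, and partition $X$ into Borel sets $U_0, \ldots, U_s$ with each $G[U_i]$ component-finite. We construct Borel colorings $f_i$ of $\bigcup_{j<i} U_j$ such that $\P[B \mid f_i] \leq \lambda^{i-s-1}$ for all $B \in \B$. The hypothesis allows $f_0 \defeq \0$. Given $f_i$ with $i \leq s$, the weight $B \mapsto \lambda^{s-i}\,\P[B \mid f_i]$ is at most $1/\lambda$, so it is admissible by Corollary~\ref{corl:slack}. Lemma~\ref{lemma:stage} with $U=U_i$, $\alpha=\lambda^{s-i}$, and $c=r=0$ gives $f_{i+1}$ with $\P[B \mid f_{i+1}] < \lambda^{i-s}$ for all $B$. For $i=s$, this says that $f_{s+1}$ is a solution.
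\end{proof}

\begin{remk}[Weaker hypotheses]
The proof of Theorem~\ref{theo:main} needs only that $D$ is locally finite and that, for some $s \in \N$ and $r \geq 1$, we have $\si(G^{2r+1}) \leq s$ and the weight $B \mapsto \P[B]+(s+1)/r$ is admissible. Therefore, \eqref{eq:LLL} may be replaced by Shearer's condition with any fixed additive slack $\epsilon>0$, and $\asi(G)<\infty$ may be replaced by $\liminf_{r \to \infty} \si(G^r)/r=0$.
\end{remk}

\section{Applications}\label{sec:appl}

Bernshteyn \cite{Ber} showed that bounded Borel CSPs with $\pr(\de+1)^8 \leq 2^{-15}$ have measurable and Baire-measurable solutions. Bernshteyn and Weilacher \cite[\S1.2]{BW} conjectured that \eqref{eq:LLL} suffices for both conclusions, and they reached the condition $\pr(\de+1)^2 \leq e^{-2}$ in the two cases below. Inserting Theorem~\ref{theo:main} into their deduction settles these cases. Recall that a Borel graph is \emphd{hyperfinite} if it is an increasing union of a sequence of component-finite Borel subgraphs.

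\begin{tcolorbox}
\begin{corl}[Baire-measurable and hyperfinite measurable LLL]\label{corl:meas}
Let $\B$ be a Borel CSP on a standard Borel space $X$ with $\pr(\B)\,(\de(\B)+1) \leq 1/e$.
\begin{enumerate}
    \item[(i)] For each compatible Polish topology on $X$, there is a Baire-measurable solution.
    \item[(ii)] If $G_\B$ is hyperfinite, then for each Borel probability measure $\mu$ on $X$, there is a $\mu$-measurable solution.
\end{enumerate}
\end{corl}
\end{tcolorbox}
\begin{proof}
We use two known facts about a locally finite Borel graph $G$. First, for each compatible Polish topology, there is a comeager Borel union of components $Y$ with $\asi(G[Y]) \leq 1$ \cite[Theorem 4.8(b)]{CJMST}. Second, if $G$ is hyperfinite, then for each Borel probability measure there is a conull Borel union of components $Y$ with $\asi(G[Y]) \leq 1$. The latter goes back to Conley and Miller \cite{CM}; see \cite[Theorem 1.16]{BW} for this formulation.

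Take the appropriate set $Y$ for $G=G_\B$. The domain of each constraint lies in $Y$ or in $X \setminus Y$. Theorem~\ref{theo:main} gives a Borel coloring of $Y$ that violates no constraint of the first kind, and the ordinary LLL gives a coloring of $X \setminus Y$ that violates none of the second kind. Their union is a solution whose restriction to the comeager, respectively conull, set $Y$ is Borel.
\end{proof}

Our argument does not decide whether (ii) holds without hyperfiniteness.

\end{document}
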